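\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\area{\mathrm{area}}
\def\vol{\mathrm{vol}}
\def\bg{\overline{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A calibration for the entropy of three-manifolds]{A calibration for conformal currents and the entropy of negatively curved three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorem of Marques and Neves on the intersection of conformal currents with the Liouville current, and of their sharp bound for the product of minimal surface entropy, Liouville entropy and volume.

The intersection number is written as the flux of an explicit vector field of length at most $\pi$. One weight inserted in this field gives the equality cases of both theorems, without using any minimal surface of the variable metric.
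\end{abstract}

\maketitle

\section{Introduction}

Let $M=\H^3/\Gamma$ be a closed orientable hyperbolic manifold with hyperbolic metric $\bg$, and let $g$ be a smooth metric of negative sectional curvature on $M$.

A geodesic current, in the sense of Bonahon \cite{bonahon}, is a $\Gamma$-invariant Radon measure on pairs of distinct points of $S^2=\partial_\infty\H^3$. A conformal current, in the sense of Labourie \cite{labourie}, is a $\Gamma$-invariant Radon measure on quasi-circles. Marques and Neves \cite{MN}, and independently Brody and Reyes \cite{BR}, paired the two notions: $I(\mu,\lambda)$ is the $(\mu\times\lambda)$-measure, modulo $\Gamma$, of the configurations in which the quasi-circle separates the two points.

Three currents appear below. They are the current $\delta_\Pi$ of a homotopy class $\Pi$ of closed quasi-Fuchsian surfaces, the M\"obius invariant measure $\nu$ on round circles, and the Liouville current $\lambda_g$. We write $\area_g(\Pi)$ for the infimum of the areas of the surfaces in $\Pi$, and $i(g,\bg)$ for the geodesic stretch of Croke and Fathi \cite{CF}. Section \ref{prelim} fixes the normalizations.

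In this paper we give a new proof of the two principal theorems of \cite{MN}. The first is:

\begin{thm}[Marques--Neves]\label{thm1}
For every negatively curved metric $g$ on $M$:
\begin{itemize}
\item[(i)] $I(\delta_\Pi,\lambda_g)\leq\pi\,\area_g(\Pi)$ for every quasi-Fuchsian class $\Pi$, and in the case of equality some surface in $\Pi$ is totally geodesic for $g$;
\item[(ii)] $I(\nu,\lambda_g)=2\pi^2\,\vol_g(M)\,i(g,\bg)$.
\end{itemize}
\end{thm}

\subsection{Application}
The second theorem concerns a variant of the minimal surface entropy of Calegari, Marques and Neves \cite{CMN}.
\medskip

\noindent{\bf Minimal surface entropy.}
Let $\mathcal S_\eta(M)$ be the set of classes whose limit set is a $(1+\eta)$-quasi-circle. For small $\eta$, such a class $\Pi$ has a unique surface $\Sigma(\Pi)$ of least hyperbolic area. Its tangent planes, distributed according to area, define a probability measure $\nu_\Pi$ on the Grassmannian $Gr_2(M)$. Let $\overline\nu$ be the normalized volume measure of $Gr_2(M)$ for $\bg$, and let $\rho$ be a metric inducing weak convergence of probability measures. Put
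$$\mathcal S_{\eta,\overline\nu}(M)=\{\Pi\in\mathcal S_\eta(M):\rho(\nu_\Pi,\overline\nu)<\eta\}$$
and
$$
E_{\overline\nu}(g)=\lim_{\eta\to0}\liminf_{L\to\infty}4\pi\,\frac{\ln\#\{\Pi\in\mathcal S_{\eta,\overline\nu}(M):\area_g(\Pi)\leq L\}}{L\ln L}.
$$
The entropy of the geodesic flow of $g$ for its Liouville measure is denoted by $h_L(g)$.

\begin{thm}[Marques--Neves]\label{thm2}
Every negatively curved metric $g$ on $M$ satisfies
$$E_{\overline\nu}(g)\,h_L(g)\,\vol_g(M)\leq4\,\vol_{\bg}(M).$$
Equality forces $g$ to have constant sectional curvature.
\end{thm}

Here is an outline of the argument. Given a quasi-circle $\sigma$ and a point $x$, integrate the unit vectors at $x$ whose $g$-geodesics run from one chosen side of $\sigma$ to the other. The resulting vector field has flux $I(\delta_\Pi,\lambda_g)$ through \emph{every} surface in $\Pi$. Its length is at most $\pi$, so it acts as a calibration and gives the inequality of Theorem \ref{thm1}(i). Its flux through $\Sigma(\Pi)$ has a bounded local density, to which equidistribution applies directly. The average of this density is an elementary integral over a sphere. This gives Theorem \ref{thm1}(ii) and the area bound behind Theorem \ref{thm2}.

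The field has length $\pi$ only at points from which $\sigma$ is seen as a great circle. A geodesic that avoids these points can therefore be given a weight $w>1$ without violating the bound. In either equality case $w\equiv1$, so every geodesic linking $\sigma$ contains such a point. A comparison of angles then shows that these points form a totally geodesic plane.
\medskip

\noindent{\bf Earlier work.}
The proof in \cite{MN} establishes the convergence of the normalized currents $\delta_\Pi$ and a continuity property of $I$ (for both, see also \cite{BR}), and computes $I(\nu,\lambda_g)$ by means of equidistributed closed geodesics. For rigidity it takes limits of least area surfaces of $g$. That step uses curvature estimates for stable surfaces and two results of \cite{CMN}: the control of minimal surfaces by convex hulls, and the selection of a limit circle with dense orbit. None of these steps is needed here.

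We keep from \cite{MN} the use of Crofton's formula, the passage from an area bound to an entropy bound, and the plan of spanning every round circle by a totally geodesic plane. We also use three published results that are used there, stated below as \eqref{knieper}, \eqref{seppi} and \eqref{km}. The use of Crofton's formula as a substitute for a calibration is well known; see L\^e \cite{le} and \'Alvarez Paiva--Berck \cite{APB}. The expression of the stretch through Busemann functions can be found in Schapira--Tapie \cite{ST}. The additions made here are the flux formula for $I$, the weight $w$, and the construction of the planes in Proposition \ref{plane}.

\section{Preliminaries}\label{prelim}

We lift both metrics to $\H^3$. Geodesics, angles, the exponential map and $\langle\cdot,\cdot\rangle$ refer to $g$ unless they are called hyperbolic. The symbols $\area$, $\vol$ and $dA$ without a subscript refer to $\bg$. We fix a bounded Borel set $\Delta\subset\H^3$ that meets every $\Gamma$-orbit exactly once.

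Let $S_x$ be the $g$-unit sphere at $x$, with its area measure $dv$ of mass $4\pi$. A vector $v\in S_x$ generates a geodesic $\gamma_v$. By the Morse lemma, each $g$-geodesic segment, ray or line is within a uniform Hausdorff distance of the hyperbolic one with the same endpoints. Thus $\overline{\H}{}^3=\H^3\cup S^2$ is also the cone compactification for $g$, and we set $v^\pm=\gamma_v(\pm\infty)$.

We use the standard properties of this compactification \cite{BH,EO}. The point $\gamma_v(t)$ is continuous in $(v,t)$ for $t\in[-\infty,\infty]$. The map $v\mapsto(x,v^+)$ is a homeomorphism from $T^1_g\H^3$ to $\H^3\times S^2$. Each element $u$ of the space $\mathcal G$ of unordered pairs of distinct points of $S^2$ bounds a unique geodesic $\gamma_u$, which depends continuously on $u$.

\subsection{Curves at infinity}\label{curves}
Jordan curves in $S^2$ carry the Hausdorff topology, and $QC_0$ is the space of round circles. A pair $u\in\mathcal G$, or the geodesic $\gamma_u$, \emph{links} a Jordan curve $\sigma$ if the two points of $u$ lie in different components of $S^2\setminus\sigma$. The curve $\sigma$ as seen from $x$ is the Jordan curve
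$$\sigma_x=\{v\in S_x:v^+\in\sigma\}.$$

A \emph{spanning disk} for $\sigma$ is an immersed open disk $D$ in $\H^3$ whose parametrization extends continuously to the closed disk and takes the boundary homeomorphically onto $\sigma$. Choose a co-orientation of $D$. For a geodesic transverse to $D$ with endpoints off $\sigma$, the algebraic intersection number with $D$ is the linking number of its endpoints with $\sigma$. Hence it vanishes if the geodesic does not link $\sigma$, and the components of $S^2\setminus\sigma$ can be named $\Omega_-,\Omega_+$ so that
\begin{equation}\label{link}
\gamma\cdot D=1\quad\text{when $\gamma$ runs from $\Omega_-$ to $\Omega_+$.}
\end{equation}
We always name them in this way. Reversing the co-orientation exchanges the names.

\subsection{Integral geometry}
We recall two formulas from \cite{santalo}, normalized as in \cite{MN}. The Liouville current $\lambda_g$ is a $\Gamma$-invariant measure of full support on $\mathcal G$. If $D$ is an immersed surface with $g$-unit normal $N$, then almost every geodesic is transverse to $D$, and Crofton's formula reads
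\begin{equation}\label{crofton}
\int_{\mathcal G}\sum_v h(v)\,d\lambda_g(u)=\int_D\int_{S_x}h(v)\,|\langle v,N\rangle|\,dv\,dA_g(x).
\end{equation}
Here $h$ is a nonnegative or integrable Borel function, and the sum runs over the unit vectors tangent to $\gamma_u$ at its intersections with $D$, two for each intersection. Note that $\int_{S_x}\langle v,N\rangle_+\,dv=\pi$.

A round circle $\sigma$ bounds a hyperbolic plane $D(\sigma)$. The measure $\nu$ has full support in $QC_0$ and satisfies
\begin{equation}\label{planes}
\int_{QC_0}\int_{D(\sigma)}\psi(x,T_xD(\sigma))\,dA\,d\nu(\sigma)=\int_{Gr_2(\H^3)}\psi\,dV.
\end{equation}
The measure $dV$ is the hyperbolic volume times one half of the area measure on hyperbolic unit normals. On $Gr_2(M)$ it equals $2\pi\vol(M)\,\overline\nu$.

For a hyperbolic unit vector $n$ at $x$, let $\theta(n)$ be the boundary of the hyperbolic plane through $x$ normal to $n$. We co-orient that plane by $n$.

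\subsection{Geodesic stretch}
Let $dm_g=dv\,d\vol_g/(4\pi\vol_g(M))$ be the Liouville probability measure on $T^1_gM$. By definition,
$$i(g,\bg)=\lim_{T\to\infty}\frac1T\int_{T^1_gM}d_{\bg}(\gamma_v(0),\gamma_v(T))\,dm_g(v)>0,$$
where the distance is measured in $\H^3$. The hyperbolic geodesic flow has topological entropy $2$, so the inequality of Knieper \cite[Theorem 1.1]{knieper} says that
\begin{equation}\label{knieper}
h_L(g)\leq2\,i(g,\bg).
\end{equation}

Let $\xi(x,\zeta)$ be the hyperbolic unit vector at $x$ pointing to $\zeta\in S^2$. For $v\in S_x$ put $\xi(v)=\xi(x,v^+)$.

\begin{lemm}\label{stretch}
$\displaystyle i(g,\bg)=\int_{T^1_gM}\bg(v,\xi(v))\,dm_g(v)$.
\end{lemm}

\begin{proof}
The hyperbolic Busemann function $b$ of $v^+$ has hyperbolic gradient $-\xi(\cdot,v^+)$. Therefore
$$\int_0^T\bg\big(\gamma_v'(t),\xi(\gamma_v'(t))\big)\,dt=b(\gamma_v(0))-b(\gamma_v(T))=d_{\bg}(\gamma_v(0),\gamma_v(T))+O(1).$$
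The error is uniform, because $\gamma_v(T)$ is uniformly close to the hyperbolic ray from $\gamma_v(0)$ to $v^+$. Integrate in $v$, use the invariance of $m_g$ under the geodesic flow, divide by $T$, and let $T\to\infty$.
\end{proof}

\subsection{Essential surfaces}
As in \cite{MN}, the surfaces considered in $M$ are closed, connected, orientable, immersed and $\pi_1$-injective. A homotopy class $\Pi$ is identified with the conjugacy class of the corresponding subgroup $G<\Gamma$. It is quasi-Fuchsian if the limit set $\Lambda(G)$ is a Jordan curve, and then
$$\delta_\Pi=\sum_{\phi G\in\Gamma/G}\delta_{\phi\Lambda(G)}.$$
Since $G$ is convex cocompact, the lifts to $\H^3$ of any $\Sigma\in\Pi$ are spanning disks for the curves $\phi\Lambda(G)$, one for each coset $\phi G$.

By Seppi \cite{seppi} and Uhlenbeck \cite{uhlenbeck}, there is a constant $C$ such that, for small $\eta$, each $\Pi\in\mathcal S_\eta(M)$ contains a unique hyperbolic minimal surface $\Sigma(\Pi)$. It has least area, and its principal curvatures $\pm\kappa$ satisfy
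\begin{equation}\label{seppi}
|\kappa|\leq C\ln(1+\eta).
\end{equation}
By Kahn and Markovic \cite[Theorem 1.1]{KM}, there is a constant $C_M$ such that, for large $\ell$,
\begin{equation}\label{km}
\#\{\Pi:\mathrm{genus}(\Pi)\leq\ell\}\leq(C_M\,\ell)^{2\ell}.
\end{equation}

We also need the following standard barrier estimate.

\begin{lemm}\label{caps}
Let $D$ be a spanning disk for $\sigma$ that is complete for $\bg$, with hyperbolic principal curvatures in $[-\varepsilon,\varepsilon]$, $\varepsilon<1$. If $n$ is its positive hyperbolic unit normal at $x$, then
$$\{\zeta\in S^2:\pm\,\bg(\xi(x,\zeta),n)>\varepsilon\}\subset\Omega_\pm.$$
\end{lemm}

\begin{proof}
Everything in this proof is hyperbolic. Choose $r$ with $\tanh r>\varepsilon$. Let $Q$ be the plane orthogonal to the ray of $n$ at distance $r$ from $x$. Let $s$ be the hyperbolic sine of the signed distance to $Q$, with $s(x)>0$. Then $\nabla^2s=s\,\bg$ and $|\nabla s|^2=1+s^2$. Along a unit speed intrinsic geodesic of $D$ issuing from $x$, we get
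$$s(0)=\sinh r,\qquad s'(0)=0,\qquad s''\geq s-\varepsilon\sqrt{1+s^2}.$$
The last expression is positive when $s\geq\sinh r$, so $s$ is strictly increasing. Thus $s>\sinh r$ at every other point of $D$.

It follows that $D$ meets the ray of $n$ only at $x$, and that $\sigma$ misses the cap $\{\zeta:\bg(\xi(x,\zeta),n)>\tanh r\}$ at infinity of $\{s<0\}$. The same holds for $-n$. The normal line at $x$ therefore crosses $D$ exactly once, positively, and so runs from $\Omega_-$ to $\Omega_+$. Each cap is connected and contains one end of this line. Now let $\tanh r$ decrease to $\varepsilon$.
\end{proof}

\section{The intersection form and a calibration}

\subsection{Intersection number as a flux}
Let $X$ be the set of pairs $(\sigma,u)$ such that $u$ links $\sigma$. The orthogonal projection of $\sigma$ to the hyperbolic geodesic with endpoints $u$ is compact. Let $c(\sigma,u)$ be the midpoint of its two extreme points. The map $c:X\to\H^3$ is continuous and equivariant. Hence $\Gamma$ acts freely and properly discontinuously on $X$, with fundamental domain $c^{-1}(\Delta)$.

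For a bounded $\Gamma$-invariant Borel function $f\geq0$ on $X$ and $\mu\in\{\delta_\Pi,\nu\}$, set
$$I_f(\mu)=\int_{c^{-1}(\Delta)}f\,d(\mu\times\lambda_g).$$
The intersection number is $I(\mu,\lambda_g)=I_1(\mu)$.

For a curve $\sigma$ with sides $\Omega_\pm$, define
$$L_\sigma=\{v\in T^1_g\H^3:v^-\in\Omega_-,\ v^+\in\Omega_+\},\qquad
Y^f_\sigma(x)=\int_{L_\sigma\cap S_x}f(\sigma,v)\,v\,dv,$$
where $f(\sigma,v)$ means $f(\sigma,\{v^-,v^+\})$. Let $D$ be a spanning disk with positive unit normals $N$ for $g$ and $n$ for $\bg$. Reversing the co-orientation changes the signs of $Y^f_\sigma$, $N$ and $n$, so the flux of $Y^f_\sigma$ through $D$ does not depend on this choice. If $J=d\vol_g/d\vol_{\bg}$, then contracting the volume forms with a vector $Y$ gives
\begin{equation}\label{convert}
\langle Y,N\rangle\,dA_g=J\,\bg(Y,n)\,dA\quad\text{on }D.
\end{equation}

\begin{prop}\label{flux}
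For every surface $\Sigma$ in a quasi-Fuchsian class $\Pi$,
\begin{equation}\label{flux1}
I_f(\delta_\Pi)=\int_\Sigma\langle Y^f_\sigma,N\rangle\,dA_g=\int_\Sigma J\,\bg(Y^f_\sigma,n)\,dA,
\end{equation}
where the integrands are computed on a lift of $\Sigma$ and $\sigma$ is the boundary of that lift. Moreover, with $n$ either unit normal of the plane of integration,
\begin{equation}\label{flux2}
I_f(\nu)=\int_{Gr_2(M)}J\,\bg(Y^f_{\theta(n)},n)\,dV.
\end{equation}
\end{prop}

\begin{proof}
In both cases we have an equivariant family of spanning disks $D_a$, with boundaries $\sigma_a$, indexed by a space with an invariant measure $da$. In the first case these are the lifts of $\Sigma$, indexed by $\Gamma/G$ with counting measure. In the second they are the hyperbolic planes, indexed by $(QC_0,\nu)$. Let $\widehat X$ be the set of $(a,u)$ with $u$ linking $\sigma_a$, and let $\widehat\Delta\subset\widehat X$ be the fundamental domain $\{c(\sigma_a,u)\in\Delta\}$.

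For $(a,u)\in\widehat X$, orient $\gamma_u$ from $\Omega_-$ to $\Omega_+$. Let $k(a,u)$ be the signed number of its intersections with $D_a$ that lie in $\Delta$. By \eqref{crofton},
$$\int_{\widehat X}|k|\,d\lambda_g\,da\leq\pi\int\area_g(D_a\cap\Delta)\,da<\infty.$$
Apply \eqref{crofton} to $h(v)=1_\Delta(x)\,1_{L_{\sigma_a}}(v)\,f(\sigma_a,v)\,\mathrm{sign}\langle v,N\rangle$. This gives
\begin{equation}\label{unfold}
\int_{\widehat X}fk\,d\lambda_g\,da=\int\!\int_{D_a\cap\Delta}\langle Y^f_{\sigma_a},N\rangle\,dA_g\,da.
\end{equation}

The number $k(\phi a,\phi u)$ counts the signed intersections of $\gamma_u$ with $D_a$ in $\phi^{-1}\Delta$. Hence $\sum_{\phi\in\Gamma}k(\phi a,\phi u)=1$ almost everywhere, by \eqref{link}. Splitting $\widehat X$ into the translates of $\widehat\Delta$, we see that the left side of \eqref{unfold} equals $\int_{\widehat\Delta}f\,d\lambda_g\,da$. This is $I_f(\delta_\Pi)$ or $I_f(\nu)$.

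In the first case the pieces $D_a\cap\Delta$ cover $\Sigma$ exactly once, and \eqref{flux1} follows, with \eqref{convert} giving its second form. In the second case \eqref{convert} and \eqref{planes} turn the right side of \eqref{unfold} into \eqref{flux2}.
\end{proof}

\subsection{The weight}
The failure of $\sigma_x$ to be a great circle is measured by
$$\alpha(x,\sigma)=\min_{N\in S_x}\ \max_{v\in S_x,\ v\perp N}\angle(v,\sigma_x).$$
Taking $N\in\sigma_x$ shows that $0\leq\alpha\leq\pi/2$. The function $\alpha$ is continuous and $\Gamma$-invariant. It vanishes exactly when $\sigma_x$ contains a great circle. Since $\sigma_x$ is a Jordan curve, this means that $\sigma_x$ is a great circle.

The function $\alpha$ extends continuously, with value $\pi/2$, to the pairs $(\zeta,\sigma)$ with $\zeta\in S^2\setminus\sigma$. Indeed, suppose $x_j\to\zeta$ and $\sigma_j\to\sigma$. By the Morse lemma, the geodesics with both ends in $\sigma_j$ eventually avoid a fixed neighborhood of $\zeta$, so their distance to $x_j$ tends to infinity uniformly. As the curvature has a negative upper bound, the diameter $d_j$ of $(\sigma_j)_{x_j}$ tends to zero. Every great circle contains antipodal points, and so $\alpha(x_j,\sigma_j)\geq\pi/2-d_j$.

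Define
$$\beta=\frac{\alpha-\sin\alpha\cos\alpha}{\pi}\in[0,\tfrac12],\qquad
w(\sigma,u)=1+\min_{x\in\gamma_u\cup u}\beta(x,\sigma).$$
Since $\gamma_u\cup u$ is a compact arc varying continuously with $u$, the weight $w$ is continuous on $\{(\sigma,u):u\cap\sigma=\emptyset\}$. It is $\Gamma$-invariant and takes values in $[1,\frac32]$. It equals $1$ exactly when $\gamma_u$ meets the closed set
$$Z_\sigma=\{x\in\H^3:\sigma_x\text{ is a great circle}\}.$$

\begin{prop}\label{calibration}
We have $|Y^w_\sigma|_g\leq\pi$ everywhere. Consequently
$$I(\delta_\Pi,\lambda_g)\leq I_w(\delta_\Pi)\leq\pi\,\area_g(\Pi).$$
\end{prop}

\begin{proof}
Fix $N\in S_x$, and write $\alpha,\beta$ for the values at $(x,\sigma)$. Some open disk $B\subset S_x$ of radius $\alpha$, centered on the great circle $N^\perp$, misses $\sigma_x$. The points $v^+$ with $v\in B$ therefore lie on one side of $\sigma$. If this side is $\Omega_-$, then $B$ misses $L_\sigma$. If it is $\Omega_+$, then $-B$ misses $L_\sigma$. In polar coordinates,
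$$\int_{\pm B}\langle v,N\rangle_+\,dv=2\int_0^\alpha\sin^2t\,dt=\pi\beta.$$
Also $w(\sigma,v)\leq1+\beta$ for $v\in L_\sigma\cap S_x$, because $\gamma_v$ passes through $x$. Hence
$$\langle Y^w_\sigma(x),N\rangle\leq(1+\beta)\int_{L_\sigma\cap S_x}\langle v,N\rangle_+\,dv\leq(1+\beta)(1-\beta)\,\pi\leq\pi.$$
By \eqref{flux1}, $I_w(\delta_\Pi)\leq\pi\,\area_g(\Sigma)$ for every $\Sigma\in\Pi$. The remaining inequality holds because $w\geq1$.
\end{proof}

\subsection{Totally geodesic planes}

\begin{prop}\label{plane}
Let $\mu\in\{\delta_\Pi,\nu\}$ and suppose that $I_w(\mu)=I(\mu,\lambda_g)$. Let $\sigma$ be $\Lambda(G)$ if $\mu=\delta_\Pi$, and any round circle if $\mu=\nu$. Then $Z_\sigma$ is a complete totally geodesic plane of $(\H^3,g)$ with boundary $\sigma$ at infinity.
\end{prop}

\begin{proof}
Both integrals are finite by Proposition \ref{flux}, so $w=1$ almost everywhere on $X$. The function $w$ is continuous, and $\lambda_g$ and $\nu$ have full support. Thus $w(\sigma,u)=1$ for every $u$ linking $\sigma$. In other words,
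\begin{equation}\label{meets}
\text{every geodesic that links $\sigma$ meets $Z=Z_\sigma$.}
\end{equation}
In particular $Z$ is not empty. For $x\in Z$, let $P_x$ be the image under $\exp_x$ of the linear plane spanned by $\sigma_x$. It is a smooth properly embedded plane, and $P_x\cup\sigma$ is its closure in $\overline{\H}{}^3$.
\medskip

{\bf Claim 1:} $Z\subset P_x$ for every $x\in Z$.
\medskip

Suppose $y\in Z\setminus P_x$. Then neither end of the geodesic through $x$ and $y$ lies in $\sigma$. For $\zeta\in\sigma$, the triangle $xy\zeta$ is thus nondegenerate, and by negative curvature its angles $A(\zeta)$ at $x$ and $B(\zeta)$ at $y$ satisfy
$$A(\zeta)+B(\zeta)<\pi.$$
Both $\sigma_x$ and $\sigma_y$ are invariant under the antipodal map, so
$$\min_\sigma A=\pi-\max_\sigma A,\qquad\min_\sigma B=\pi-\max_\sigma B.$$
Evaluating the inequality at a maximum point of $A$ gives $\max A<\max B$. Evaluating it at a maximum point of $B$ gives $\max B<\max A$. This contradiction proves the claim.
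\medskip

{\bf Claim 2:} for every $x\in Z$, the set $Z$ contains a neighborhood of $x$ in $P_x$.
\medskip

For $z\in P_x$, let $\tau_z$ be the unit speed geodesic normal to $P_x$ at $z=\tau_z(0)$, oriented continuously in $z$. The geodesic $\tau_x$ links $\sigma$, and its closure meets $P_x\cup\sigma$ only at $x$.

Choose $r>0$ such that $\tau_z(t)\notin P_x$ for $0<|t|<r$ and $z$ near $x$, as a tubular neighborhood allows. The compact set $\{\tau_x(t):r\leq|t|\leq\infty\}$ misses $P_x\cup\sigma$, and this persists for $z$ near $x$. For such $z$, the geodesic $\tau_z$ links $\sigma$ and meets $P_x$ only at $z$. By \eqref{meets} and Claim 1, $z\in Z$. This proves the claim.
\medskip

Fix $x\in Z$. By Claim 2, every point of $Z$ lies in a smooth open disk contained in $Z$. By Claim 1, these disks lie in the surface $P_x$. So $Z$ is open in $P_x$. It is also closed, and hence $Z=P_x$. As this holds for every $x\in Z$, the plane $Z$ is totally geodesic.
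\end{proof}

\section{Proof of Theorem \ref{thm1}}

The inequality in (i) is contained in Proposition \ref{calibration}. If it is an equality, then $I_w(\delta_\Pi)=I(\delta_\Pi,\lambda_g)$. By Proposition \ref{plane}, $Z=Z_{\Lambda(G)}$ is a totally geodesic plane, and it is $G$-invariant by its definition. The aspherical surface $Z/G$ has the fundamental group of a closed orientable surface, so it is closed and orientable. Its projection to $M$ is a totally geodesic surface in $\Pi$. This proves (i).

For (ii), let $\overline S_x$ be the hyperbolic unit sphere at $x$, with area measure $dn$. For $p\in\overline S_x$, let $H_p=\{n\in\overline S_x:\bg(n,p)>0\}$, so that $\int_{H_p}n\,dn=\pi p$. Up to null sets, the antipodal map exchanges $H_p\setminus H_q$ and $H_q\setminus H_p$. Therefore
$$\int_{H_p\setminus H_q}n\,dn=\frac12\Big(\int_{H_p}n\,dn-\int_{H_q}n\,dn\Big)=\frac\pi2\,(p-q).$$
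For fixed $v\in S_x$, the set of $n$ with $v\in L_{\theta(n)}$ is $H_{\xi(v)}\setminus H_{\xi(-v)}$, again up to a null set. We use \eqref{flux2} with $f=1$ and integrate first in $n$:
\begin{align*}
I(\nu,\lambda_g)&=\frac12\int_M\int_{S_x}\int_{H_{\xi(v)}\setminus H_{\xi(-v)}}\bg(v,n)\,dn\,dv\,d\vol_g\\
&=\frac\pi4\int_M\int_{S_x}\bg\big(v,\xi(v)-\xi(-v)\big)\,dv\,d\vol_g\\
&=\frac\pi2\int_M\int_{S_x}\bg(v,\xi(v))\,dv\,d\vol_g.
\end{align*}
By Lemma \ref{stretch}, this equals $2\pi^2\vol_g(M)\,i(g,\bg)$. \qed

\section{Proof of Theorem \ref{thm2}}

We first let the surfaces equidistribute in the flux formula.

\begin{prop}\label{limit}
Suppose $\Pi_j\in\mathcal S_{\eta_j}(M)$, $\eta_j\to0$, and $\nu_{\Pi_j}\to\overline\nu$. Then
$$\frac{I_w(\delta_{\Pi_j})}{\area(\Pi_j)}\to\frac{I_w(\nu)}{2\pi\vol(M)}.$$
\end{prop}

\begin{proof}
Let $W$ be the compact space of pairs $(n,v)$, where $n$ is a hyperbolic unit vector and $v$ a $g$-unit vector at the same point $x\in M$. Define a measure $m_j$ on $W$ by distributing a plane according to $\nu_{\Pi_j}$, giving each of its two normals $n$ the weight $\frac12$, and distributing $v$ according to $dv$. Then $m_j$ converges weakly to the measure $m$ defined in the same way from $\overline\nu$.

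We lift base points to $\Delta$ and put
$$F(n,v,\sigma)=J(x)\,\bg(v,n)\,w(\sigma,v)\,1_{L_\sigma}(v),\qquad F_0(n,v)=F(n,v,\theta(n)).$$
These functions are bounded by a constant $K$. By \eqref{flux2},
$$\int_WF_0\,dm=\frac{I_w(\nu)}{2\pi\vol(M)}.$$
By \eqref{flux1}, $I_w(\delta_{\Pi_j})/\area(\Pi_j)$ is the average of $\int_{S_x}F(n,v,\sigma)\,dv$ over the unit normals $n$ of $\Sigma(\Pi_j)$. Here $\sigma$ is the boundary of the corresponding lift, co-oriented by $n$.

Consider the closed sets
$$B_\varepsilon=\{(n,v)\in W:|\bg(\xi(v),n)|\leq\varepsilon\ \text{ or }\ |\bg(\xi(-v),n)|\leq\varepsilon\}.$$
For fixed $v$, the set $B_0$ confines $n$ to two great circles. Thus $m(B_0)=0$, and $m(B_\varepsilon)\to0$ as $\varepsilon\to0$. The function $F_0$ is continuous off $B_0$, so $\int F_0\,dm_j\to\int F_0\,dm$.

Fix $\varepsilon>0$. By \eqref{seppi}, Lemma \ref{caps} applies to the lifts of $\Sigma(\Pi_j)$ with constants $\varepsilon_j\to0$. It has two consequences. First, when $\varepsilon_j<\varepsilon$ and $(n,v)\notin B_\varepsilon$, we have $v\in L_\sigma$ if and only if $v\in L_{\theta(n)}$. Second, $\sigma$ misses the two caps of the lemma and separates them, so its Hausdorff distance to $\theta(n)$ tends to zero uniformly.

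For $(n,v)\notin B_\varepsilon$, the pairs $(\theta(n),\{v^-,v^+\})$ stay in a compact subset of the domain on which $w$ is continuous. Hence $F(n,v,\sigma)-F_0(n,v)\to0$ uniformly off $B_\varepsilon$, and
$$\limsup_{j\to\infty}\Big|\frac{I_w(\delta_{\Pi_j})}{\area(\Pi_j)}-\int_WF_0\,dm_j\Big|\leq2K\limsup_{j\to\infty}m_j(B_\varepsilon)\leq2K\,m(B_\varepsilon).$$
Let $\varepsilon\to0$.
\end{proof}

\noindent{\bf The inequality.}
Set $a_0=I_w(\nu)/(2\pi^2\vol(M))$, which is positive by Theorem \ref{thm1}(ii). For any sequence as in Proposition \ref{limit}, Proposition \ref{calibration} gives
$$\liminf_{j\to\infty}\frac{\area_g(\Pi_j)}{\area(\Pi_j)}\geq a_0.$$
By the Gauss--Bonnet theorem and \eqref{seppi},
$$4\pi(\mathrm{genus}(\Pi_j)-1)=\int_{\Sigma(\Pi_j)}(1+\kappa^2)\,dA=(1+o(1))\,\area(\Pi_j).$$
Consequently, for each $0<a<a_0$ and all small $\eta$, every $\Pi\in\mathcal S_{\eta,\overline\nu}(M)$ satisfies
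$$\area_g(\Pi)\geq4\pi a\,(\mathrm{genus}(\Pi)-1).$$
The classes in $\mathcal S_{\eta,\overline\nu}(M)$ with $\area_g(\Pi)\leq L$ thus have genus at most $\ell=1+L/(4\pi a)$. By \eqref{km},
$$E_{\overline\nu}(g)\leq\lim_{L\to\infty}4\pi\,\frac{2\ell\ln(C_M\ell)}{L\ln L}=\frac2a.$$
Letting $a\to a_0$ we obtain
\begin{equation}\label{upper}
E_{\overline\nu}(g)\,I_w(\nu)\leq4\pi^2\vol(M).
\end{equation}
On the other hand, Theorem \ref{thm1}(ii) and \eqref{knieper} give
\begin{equation}\label{lower}
I_w(\nu)\geq I(\nu,\lambda_g)=2\pi^2\vol_g(M)\,i(g,\bg)\geq\pi^2\vol_g(M)\,h_L(g).
\end{equation}
The inequality of Theorem \ref{thm2} follows from \eqref{upper} and \eqref{lower}.
\medskip

\noindent{\bf The equality case.}
If equality holds in the theorem, then it holds throughout \eqref{lower}, so $I_w(\nu)=I(\nu,\lambda_g)$. By Proposition \ref{plane}, every round circle $\sigma$ bounds a totally geodesic plane $Z_\sigma$. We conclude by a version of Cartan's argument for the axiom of planes.

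Fix $v\in S_x$, and let $\sigma$ be any round circle through $v^-$ and $v^+$. The geodesic $\gamma_v$ is a limit of segments joining points of $Z_\sigma$, so it lies in $Z_\sigma$. Since $Z_\sigma$ is totally geodesic, the line $T_xZ_\sigma\cap v^\perp$ is invariant under the Jacobi operator $R(\cdot,v)v$. Different circles give different lines, because $Z_\sigma=\exp_x(T_xZ_\sigma)$. The Jacobi operator therefore has infinitely many eigenlines in the two-dimensional space $v^\perp$, and so it is scalar there.

Thus all planes containing $v$ have the same sectional curvature. Any two planes in $T_xM$ share a line, so the sectional curvature depends only on $x$. By Schur's theorem it is constant. \qed

\end{document}
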